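\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon_n}

\begin{document}
\title{\textbf{Binary Factor Models with Integrated Factors: Global Maximum Likelihood and Optimal Rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies logit and probit factor models for an $N\times T$ panel whose index has a diverging order $B$. Integrated factors correspond to $B=\sqrt T$. Almost all success probabilities then approach zero or one, and error bounds based on curvature are exponentially large in $B$. Suppose that there are at least three factors and that $B$ is polynomially smaller than $\min(N,T)$. Under primitive conditions, we prove that the unconstrained maximum likelihood estimator (MLE) exists and is unique up to rotation. For every unit and period, its leading term is that of the oracle estimator which knows the other side of the factorization. Its relative squared error has order $B/N+B/T$, and this order is optimal. For integrated factors, the theory applies once $N\ge T^{1/2+\kappa}$ and yields mixed normal limits. The factors, like the loadings, have two convergence rates. Three factors are needed in general: with two factors of size $B$, consistent estimation can be impossible as soon as $B^5\gg NT$. The proofs rest on a quantitative form of the fundamental theorem of projective geometry.
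\end{abstract}

\section{Introduction}

Since Bai (2003, 2004), inference in large linear factor models has been available for both stationary and integrated factors. For binary outcomes, the likelihood theory of Chen et al.\ (2021), Wang (2022) and Gao et al.\ (2023) confines the index to a range on which the log-likelihood is well curved. So does the theory of one-bit matrix completion (Davenport et al., 2014; Cai and Zhou, 2013). The error bounds depend on the smallest curvature over that range, which is exponentially small in its length. The recent entrywise theory of Huang and Gu (2026) depends on the same quantity, and Davenport et al.\ show that exponential dependence is unavoidable in the worst case. Integrated factors have size $\sqrt T$, so these results do not apply to them.

Kong, Wu and Ye (2025) introduced binary panels with integrated covariates and factors, motivated by jump arrivals in financial markets. They extend the rates $T^{1/4}$ and $T^{3/4}$ of Park and Phillips (2000) to the loadings. For logit and probit, they state the rate $N^{1/2}t^{-1/4}$ for the factors. Their Assumptions 4 and 5 postulate the concentration and spectral properties of the Hessian. Whether latent factors can be recovered at all from so saturated a panel, under conditions on the data-generating process alone, has remained open.

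We answer this question for the pure factor model in their Remark 1, where no observed regressor anchors the index:
\begin{equation}\label{model}
P(y_{it}=1\mid\Lambda,F)=\Psi(z_{it}),\qquad z_{it}=\lambda_i'f_t,\qquad i\le N,\ t\le T .
\end{equation}
Here $\lambda_i,f_t\in\R^r$, and $\Psi$ is the logistic or the standard normal distribution function. The factors have size $B\to\infty$. Only a fraction of order $1/B$ of the cells carry appreciable Fisher information, namely those in which $\lambda_i$ and $f_t$ are almost orthogonal.

There are three main findings. First, let $r\ge3$, and let $B$ be polynomially smaller than $\min(N,T)$. Then the likelihood has a unique global maximum up to rotation, with no constraint or penalty, and the maximizer has the oracle expansion uniformly over units and periods. The relative squared error $B/N+B/T$ is linear in $B$ and matches a lower bound. Second, integrated factors satisfy our conditions. The estimate of $f_t$ has error $T^{1/4}N^{-1/2}$ orthogonally to $f_t$, but $T^{3/4}N^{-1/2}$ along $f_t$. A lower bound shows that the single factor rate of Kong et al.\ cannot hold in \eqref{model} for any estimator. Third, there is a transition between two and three factors. For example, with $N=T$ and independent factors of size $\sqrt T$, the index matrix can be estimated consistently when $r\ge3$ but not when $r=2$.

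With observed regressors, strong signals have been analyzed by Kuchelmeister and van de Geer (2023) and Chardon et al.\ (2024), who also find separate rates for length and direction. The new difficulty here is that loadings and factors might be deformed together, nonlinearly, while the informative cells barely change. We exclude such deformations by a rigidity theorem for sign patterns at the scale $1/B$. Its qualitative starting point is close to the rigidity of order types in Goaoc et al.\ (2018) and Goaoc and Padrol (2025).

Section 2 gives the assumptions and the estimator, Section 3 states the results, and Section 4 concludes. All proofs are in the Supplementary Material that follows.

\emph{Notation}. $|\cdot|$ is the Euclidean or Frobenius norm, $\mathbb S$ is the unit sphere of $\R^r$, and $u^\perp$ is the hyperplane orthogonal to $u$. Primes denote transposes and dots denote derivatives. We write $n=N+T$ and $Z=\Lambda F'$. The positive constants $c,C$ do not depend on $n$ and may change between occurrences. $\mathbf{MN}$ denotes a mixed normal law, and ``w.p.a.1'' means with probability approaching one.

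\section{Model and Estimation Procedure}

\subsection{Model Setup}

Given $(\Lambda,F)$, the outcomes are independent and follow \eqref{model}. The rank $r$ is fixed. Put $M=T/B$ and $g_t=f_t/B$.

\begin{assumption}\label{a1}(Loadings)
The $\lambda_i$ are i.i.d.\ and independent of $F$. Their density $\rho$ is continuous, has compact support in $\R^r\setminus\{0\}$, and is positive somewhere on every ray from the origin.
\end{assumption}

\begin{assumption}\label{a2}(Factors)
The factors are nonrandom and satisfy the following conditions.
\begin{enumerate}[(i)]
\item $c\le|f_t|\le CB$, and $\#\{t:|u'f_t|\le k\}\le CkM$ for all $u\in\mathbb S$ and $k\ge1$.
\item There are finite measures $\nu_u$ on $u^\perp$, weakly continuous in $u\in\mathbb S$, such that for every bounded interval $I$ and every continuous $\varphi$,
\[
\sup_{u\in\mathbb S}\Big|\frac1M\sum_t\varphi(g_t)\I_{\{u'f_t\in I\}}-|I|\,\nu_u(\varphi)\Big|\to0 .
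\]
\item For each $u$, $\nu_u(\{0\})=0$ and the support of $\nu_u$ spans $u^\perp$. The uniform average $\nu$ of the $\nu_u$ gives positive mass to every nonempty open cone.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a3}(Dimensions)
$r\ge3$, $B\to\infty$, and $\min(N,T)/B\ge n^{\kappa}$ for some $\kappa>0$.
\end{assumption}

Assumption \ref{a1} ensures that some units are near their threshold in every period. Assumption \ref{a2} says that the factors have a nondegenerate local time on every hyperplane. We verify it for integrated factors in Section 3.2. It also covers the \emph{independent design} $f_t=B\xi_t$, where the $\xi_t$ are i.i.d.\ with a density as in Assumption \ref{a1}. The results below apply to both random designs by conditioning; see Section \ref{sE}.

\subsection{Estimation Procedure}

Let $\ell_{it}(\zeta)=-\log\Psi((2y_{it}-1)\zeta)$. The MLE minimizes
\[
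\cL(\tilde\Lambda,\tilde F)=\sum_{i,t}\ell_{it}(\tilde z_{it}),\qquad \tilde z_{it}=\tilde\lambda_i'\tilde f_t,
\]
over all candidates $(\tilde\Lambda,\tilde F)\in\R^{N\times r}\times\R^{T\times r}$. For invertible $G$, the \emph{rotation} $(\tilde\lambda_i,\tilde f_t)\mapsto(G\tilde\lambda_i,G'^{-1}\tilde f_t)$ leaves $\cL$ unchanged. As in linear factor models, we compare the truth with a suitable rotation of the estimator.

Let $u_i=\lambda_i/|\lambda_i|$ and $v_t=f_t/|f_t|$. Errors are measured after scaling by
\[
D_i=\frac{u_iu_i'}{|\lambda_i|}+B(I_r-u_iu_i'),\qquad D_t=\frac{v_tv_t'}{|f_t|}+(I_r-v_tv_t').
\]
With $K=\dot\Psi^2/(\Psi(1-\Psi))$, the oracle scores and information matrices are
\begin{align*}
S_i&=-\sum_t\dot\ell_{it}(z_{it})f_t,&\cI_i&=\sum_tK(z_{it})f_tf_t',\\
S_t&=-\sum_i\dot\ell_{it}(z_{it})\lambda_i,&\cI_t&=\sum_iK(z_{it})\lambda_i\lambda_i' .
\end{align*}
Their plug-in versions are denoted by hats.

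\section{Main Results}

\subsection{Theoretical Results for a Diverging Index}

Define $\eps^2=(B/N+B/T)\log n$.

\begin{theorem}\label{main}
Under Assumptions \ref{a1}--\ref{a3}, w.p.a.1 the MLE exists and is unique up to rotation. One of its rotations $(\hat\Lambda,\hat F)$ satisfies
\begin{gather*}
\max_i|D_i(\hat\lambda_i-\lambda_i)|+\max_t|D_t(\hat f_t-f_t)|=O_P(\eps),\\
\max_i|D_i(\hat\lambda_i-\lambda_i-\cI_i^{-1}S_i)|+\max_t|D_t(\hat f_t-f_t-\cI_t^{-1}S_t)|=O_P(\eps^2).
\end{gather*}
Moreover, $|\hat Z-Z|^2/|Z|^2=O_P(B/N+B/T)$.
\end{theorem}

The terms $\cI_i^{-1}S_i$ and $\cI_t^{-1}S_t$ are the leading errors of binary regressions on the true factors and on the true loadings. The expansion therefore leads to inference with the oracle variances.

\begin{corollary}\label{clt}
Let Assumptions \ref{a1}--\ref{a3} hold. Fix $i$, and let $t=t_n$ satisfy $|f_t|\ge cB$. Then
\[
\frac{\hat z_{it}-z_{it}}{(\hat f_t'\hat\cI_i^{-1}\hat f_t+\hat\lambda_i'\hat\cI_t^{-1}\hat\lambda_i)^{1/2}}\to_D\mathbf N(0,1).
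\]
If $\sqrt{TB}\log n=o(N)$, then $(\hat\lambda_i-\lambda_i)'\hat\cI_i(\hat\lambda_i-\lambda_i)\to_D\chi^2_r$. If $\sqrt{NB}\log n=o(T)$, then $(\hat f_t-f_t)'\hat\cI_t(\hat f_t-f_t)\to_D\chi^2_r$.
\end{corollary}

The first statistic does not depend on the rotation and needs no extra rate condition. Applying $\Psi$ to the resulting interval gives a confidence interval for the success probability.

The global part of Theorem \ref{main} comes from a geometric fact that does not involve the link function. Call $(i,t)$ a \emph{sign error} of a candidate if $\tilde z_{it}z_{it}\le0$.

\begin{theorem}\label{sign}
Let Assumptions \ref{a1}--\ref{a3} hold, let $\eta_n\to0$, and let $\delta>0$. W.p.a.1, every candidate with at most $\eta_nNT/B$ sign errors has a rotation for which $\angle(\tilde\lambda_i,\lambda_i)\le\delta/B$ and $\angle(\tilde f_t,f_t)\le\delta/B$, except for at most $\delta N$ units and $\delta T$ periods.
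\end{theorem}

In the independent design the signs do not depend on $B$. Taking $N=T$, the signs of a random matrix of rank $r\ge3$ thus determine almost all latent directions, up to rotation, within $n^{-1+\kappa}$ for every $\kappa>0$.

\subsection{Integrated Factors}

The next condition is essentially the one placed on the factors in Assumption 1(i) of Kong et al.\ (2025).

\begin{assumption}\label{a4}(Integrated Factors)
$f_t=f_{t-1}+\sum_{k\ge0}\Pi_k\xi_{t-k}$, where $\Pi_0=I_r$, $\sum_kk|\Pi_k|<\infty$, and $\Pi(1)=\sum_k\Pi_k$ is nonsingular. The $\xi_t$ are i.i.d., centered and absolutely continuous, with eight finite moments. Their characteristic function is $O(|\theta|^{-c})$ as $|\theta|\to\infty$. The sequence $(\xi_t)_{t\ge1}$ is independent of $(f_0,(\xi_t)_{t\le0})$.
\end{assumption}

Let $W$ be the Brownian limit of $f_{[sT]}/\sqrt T$. Let $L_u(s)$ be the occupation density of $u'W$ at zero up to time $s$, and put $k_m=\int z^mK(z)\,dz$.

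\begin{theorem}\label{int}
Let Assumptions \ref{a1} and \ref{a4} hold, with $r\ge3$ and $T^{1/2+\kappa}\le N\le T^{1/\kappa}$ for some $\kappa>0$. Then Theorems \ref{main} and \ref{sign} hold with $B=\sqrt T$, and so does Corollary \ref{clt} for $t=[sT]$, $s\in(0,1]$. In addition, the following results hold.
\begin{enumerate}[(i)]
\item If $T^{3/4}\log T=o(N)$, then $T^{1/4}D_i(\hat\lambda_i-\lambda_i)\to_D\mathbf{MN}(0,\Omega_i^{-1})$, where
\[
\Omega_i=|\lambda_i|^{-1}\Big(k_2L_{u_i}(1)\,u_iu_i'+k_0\int_0^1WW'\,dL_{u_i}\Big).
\]
\item If $N\log^2T=o(T^{3/2})$, then $(N/|f_t|)^{1/2}D_t(\hat f_t-f_t)\to_D\mathbf{MN}(0,\Omega(v)^{-1})$, where $v=W(s)/|W(s)|$ and
\[
\Omega(v)=\int_{v^\perp}(k_2vv'+k_0\lambda\lambda')\rho(\lambda)\,d\lambda .
\]
\end{enumerate}
\end{theorem}

Part (i) is the limit of Park and Phillips (2000) for observed regressors. Part (ii) gives the two factor rates described in the Introduction. The informative units at time $t$ have loadings almost orthogonal to $f_t$, so they say much less about its length than about its direction.

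\subsection{Selecting the Number of Factors}

Let $\cL_k$ be the infimum of $\cL$ over candidates with $k$ factors. For a fixed $\bar k\ge r$, let $\hat r$ minimize $\cL_k+kn\log^2n$ over $k\le\bar k$.

\begin{theorem}\label{rank}
Under the conditions of Theorem \ref{main} or of Theorem \ref{int}, $P(\hat r=r)\to1$.
\end{theorem}

\subsection{Lower Bounds and the Two-Factor Case}

\begin{theorem}\label{low}
Let Assumption \ref{a1} hold and let $N,T,B\to\infty$.
\begin{enumerate}[(i)]
\item In the independent design, every estimator $\tilde Z$ satisfies, for large $n$,
\[
P\big(|\tilde Z-Z|^2/|Z|^2\ge c\min\{1,B/N+B/T\}\big)\ge c .
\]
\item In the independent design, let $r=2$ and $NT/B^5\to0$. For every pair of densities of $\lambda_i$ and $\xi_t$, there is a second admissible pair such that no estimator satisfies $|\tilde Z-Z|/|Z|\to_P0$ under both.
\item Let $f_t$ be a standard Gaussian random walk and $t=[sT]$, $s\in(0,1)$. Every estimator $\tilde f_t$, even one that knows $\Lambda$ and the factors of all other periods, satisfies $P(|\tilde f_t-f_t|\ge c\min\{1,T^{3/4}N^{-1/2}\})\ge c$ for large $n$.
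\end{enumerate}
\end{theorem}

By part (i), the rate for $Z$ in Theorem \ref{main} is optimal, and the range of $B$ in Assumption \ref{a3} is sharp up to the factor $n^\kappa$. By part (ii), the condition $r\ge3$ cannot be dropped from that theorem. The reason is geometric: every increasing map of the projective line preserves signs, whereas in higher dimensions only projective maps do. By part (iii), an integrated factor cannot be estimated with vanishing absolute error unless $N/T^{3/2}\to\infty$.

\begin{remark}
Observed covariates that are common to all units can be treated as further latent factors. Unit-specific covariates and cointegrated indices are not covered here.
\end{remark}

\section{Conclusion}

With at least three factors, a saturated binary panel can be estimated by plain maximum likelihood, at the optimal rate and with oracle standard errors. This includes integrated factors, for which both loadings and factors have two rates. Two questions are left open. One is to compute the global maximum in guaranteed polynomial time. The other concerns two integrated factors, where the early periods with small $|f_t|$ may supply information that is absent in Theorem \ref{low}(ii).

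\section*{Supplementary Material}
\appendix
\numberwithin{equation}{section}

Assumptions \ref{a1}--\ref{a3} are in force in Sections A--D. Once the relevant events of probability approaching one have been specified, we argue along an arbitrary sequence of realizations in them and an arbitrary sequence of candidates. Bounds are therefore uniform, and we may pass to subsequences.

We use the matrix Bernstein inequality (Tropp, 2012). If $X_k$ are independent centered symmetric $m\times m$ matrices with $\|X_k\|\le R$ and $\|\sum EX_k^2\|\le V$ in spectral norm, then $P(\|\sum X_k\|>x)\le2m\exp\{-x^2/(2V+2Rx/3)\}$.

\section{Preliminaries}

Units and periods are called \emph{nodes}, and $j$ denotes either kind. Put
\[
d_i=M,\qquad d_t=N/|f_t|,\qquad \pi_j=d_j/(NM).
\]
Then $d_j\ge cn^\kappa$ and $c/n\le\pi_j=o(1)$. For vectors $x=(x_j)$ indexed by nodes, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to $L^p(\pi)$, and $\|\cdot\|_p$ also denotes operator norms. We have $\|x\|_\infty\le C\sqrt n\|x\|_2$. A self-adjoint operator satisfies $\|\cdot\|_2\le\|\cdot\|_1=\|\cdot\|_\infty$. An array $(X_{it})$ of scalars or matrices defines the self-adjoint operator
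\[
([X]x)_i=d_i^{-1}\sum_tX_{it}x_t,\qquad([X]x)_t=d_t^{-1}\sum_iX_{it}'x_i .
\]

A candidate has coordinates $x_i=D_i(\tilde\lambda_i-\lambda_i)$ and $x_t=D_t(\tilde f_t-f_t)$, and its rotation by $G$ has coordinates $x^G$. In these coordinates,
\begin{equation}\label{index}
\tilde z_{it}=z_{it}+p_{it}'x_i+q_{it}'x_t+x_i'R_{it}x_t,
\end{equation}
where $p_{it}=z_{it}u_i+(I_r-u_iu_i')g_t$, $q_{it}=z_{it}v_t+(I_r-v_tv_t')\lambda_i$ and $R_{it}=D_i^{-1}D_t^{-1}$. Multiplying out shows that all three have norm at most $C(1+|z_{it}|)$.

Let $\sigma$ and $\sigma_g$ be the uniform laws on $\mathbb S$ and $\mathbb S\cap g^\perp$.

\begin{lemma}\label{avg}
Let $\psi$ be piecewise continuous with $|\psi(z)|\le Ce^{-c|z|}$. Let $\varphi$ be locally bounded, and continuous off the origin.
\begin{enumerate}[(i)]
\item Uniformly for $\lambda=|\lambda|u$ in compact subsets of $\R^r\setminus\{0\}$,
$M^{-1}\sum_t\psi(\lambda'f_t)\varphi(g_t)\to|\lambda|^{-1}\nu_u(\varphi)\int\psi$.
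\item W.p.a.1, uniformly in $t$,
\[
d_t^{-1}\sum_i\psi(z_{it})\varphi(\lambda_i)=\int_\R\int_{v_t^\perp}\psi(z)(\varphi\rho)(y+zv_t/|f_t|)\,dy\,dz+o(1).
\]
\item $\nu_u(dg)\sigma(du)=\sigma_g(du)\nu(dg)$, and $\sum_t\pi_t\delta_{g_t}$ converges weakly to a positive multiple of $\nu$.
\item For $v\in\mathbb S$, both $\nu$ and $\int\nu_u\,\sigma_v(du)$ give zero mass to the line $\R v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), approximate $\psi$ by step functions and control its tails by Assumption \ref{a2}(i). A discontinuity of $\varphi$ at zero is harmless, because $\sup_u\nu_u\{|g|\le\delta\}\to0$ as $\delta\to0$ by Dini's theorem. Part (ii) follows from Bernstein's inequality, since the integral is the mean and $d_t\ge cn^\kappa$.

For (iii), the measures $(2M)^{-1}\sum_t\I_{\{|u'f_t|\le1\}}\sigma(du)\delta_{g_t}(dg)$ converge weakly to $\nu_u(dg)\sigma(du)$. The mass of the $t$th term is comparable to $\pi_t$. Uniformly over $|g_t|\ge\delta$, its ratio to $\pi_t$ tends to a constant, and the conditional law of $u$ approaches $\sigma_{g_t}$. Both claims follow because $\nu(\{0\})=0$.

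For (iv), put $a_h(g)=\sigma_g\{|u'v|\le h\}/\sigma\{|u'v|\le h\}$. For continuous $\varphi\ge0$, part (iii) and weak continuity give $\int\varphi a_h\,d\nu\to\int\nu_u(\varphi)\sigma_v(du)$ as $h\to0$. Let $a(g)=1/\sin\angle(g,v)$. Since $r\ge3$, we have $a_h\le Ca$ and $\liminf a_h\ge ca$. Fatou's lemma gives $\int a\,d\nu<\infty$, so $\nu(\R v)=0$. Finally, $\int\nu_u\,\sigma_v(du)\le Ca\,\nu$ as measures.
\end{proof}

Let $w$ be $K$ or $\I_{[-1,1]}$, and write $w_{it}=w(z_{it})$. Define the self-adjoint operator $H_w$ by
\[
\langle x,H_wx\rangle=\frac1{NM}\sum_{i,t}w_{it}(p_{it}'x_i+q_{it}'x_t)^2 .
\]
Thus $H_w=J+[wpq']$, where $J$ is block diagonal with $J_i=d_i^{-1}\sum_tw_{it}p_{it}p_{it}'$ and $J_t=d_t^{-1}\sum_iw_{it}q_{it}q_{it}'$. Let $\mathcal P=[e^{-c|z|}]$ for a small fixed $c$. Lemma \ref{avg} gives, w.p.a.1,
\begin{equation}\label{deg}
\|\mathcal P\|_\infty+\|H_w\|_\infty\le C,\qquad cI_r\le J_j\le CI_r\ \text{ for all }j .
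\end{equation}
Indeed, the limit of $J_i$ is a continuous function of $\lambda_i$, and it is positive definite by Assumption \ref{a2}(iii). The mean of $J_t$ is a continuous function of $(v_t,1/|f_t|)\in\mathbb S\times[0,C]$, and it is positive definite because $\rho$ is positive somewhere on $v_t^\perp$.

Let $Q$ be the restriction of $[wpq']J^{-1}[wpq']$ to vectors indexed by periods, and let $\bar Q$ be its expectation over $\Lambda$.

\begin{lemma}\label{two}
The following hold w.p.a.1.
\begin{enumerate}[(i)]
\item $\|Q\|_\infty+\|\bar Q\|_\infty\le C$ and $\|Q-\bar Q\|_2\le n^{-\kappa/3}$.
\item If $\|x\|_\infty\le C$ and $\|x\|_1\to0$, then $\|\bar Qx\|_\infty\to0$.
\item If $\|x\|_\infty\le C$, then along a subsequence $\|\bar Qx-(\varphi(g_t))_t\|_2\to0$ for a bounded $\varphi$ that is continuous off the origin.
\item If $\cA$ is a set of nodes with $\pi(\cA)\to0$, then $\|\mathcal P\I_\cA\|_2^2=o(\pi(\cA))$.
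\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sup-norm bounds follow as in \eqref{deg}. We have $Q=\sum_iQ_i$, where $Q_i$ is positive semidefinite and depends only on $\lambda_i$. The form $NM\langle x,Q_ix\rangle$ is the explained sum of squares in the weighted regression of $q_{it}'x_t$ on $p_{it}$. Hence
\[
\langle x,Q_ix\rangle\le(NM)^{-1}\sum_tw_{it}(q_{it}'x_t)^2\le Cn^{-\kappa}\|x\|_2^2 .
\]
Matrix Bernstein applies with $R,V\le Cn^{-\kappa}$.

(ii) Write $(\bar Qx)_t=\sum_s\pi_sk_n(f_t,s)x_s$, where
\[
k_n(f_t,s)=|f_t||f_s|\,E\big[w_{1t}w_{1s}\,q_{1t}p_{1t}'J_1^{-1}p_{1s}q_{1s}'\big].
\]
The same formula defines $k_n(f,s)$ for any $f=|f|v$ with $c\le|f|\le CB$. Change variables from $\lambda$ to $\lambda'f$, $\lambda'f_s$ and the component of $\lambda$ orthogonal to $f$ and $f_s$. The Jacobian is $|f||f_s|\sin\angle(v,v_s)$, so
\begin{equation}\label{far}
|k_n(f,s)|\le C/\sin\angle(v,v_s)\le C/\mathrm{dist}(g_s,\R v).
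\end{equation}
Let $\chi_\delta(g,v)=\min\{1,(2-\mathrm{dist}(g,\R v)/\delta)_+\}$. By Lemma \ref{avg}(i), uniformly in $f$,
\begin{equation}\label{near}
\sum_s\pi_s|k_n(f,s)|\chi_\delta(g_s,v)\le C\int\nu_u(\chi_\delta(\cdot,v))\,|f|e^{-c|u'f|}\sigma(du)+o(1).
\end{equation}
The integral extends continuously to $(v,1/|f|)\in\mathbb S\times[0,C]$. At $1/|f|=0$ it is a multiple of an integral against $\sigma_v$. By Lemma \ref{avg}(iv), it decreases pointwise to zero as $\delta\downarrow0$, and hence uniformly by Dini's theorem. Now \eqref{far} and \eqref{near} give (ii).

(iii) Consider the uniformly bounded functions $\varphi_n(g)=\sum_s\pi_sk_n(Bg,s)x_s$. By \eqref{near}, inserting the factor $1-\chi_\delta$ changes them by an amount that is uniformly small for small $\delta$. Where this factor is nonzero and $|g|\ge\delta$, the same change of variables gives $k_n(Bg,s)=k(g,g_s)+o(1)$ uniformly, with $k$ continuous. Here we use dominated convergence, the continuity of $\rho$, and the uniform convergence of $J_1$. Thus $(\varphi_n)$ is asymptotically equicontinuous away from zero. The Arzel\`a--Ascoli theorem and Lemma \ref{avg}(iii) give the claim.

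(iv) The proofs of (i) and (ii) also apply to $\mathcal P^2$ restricted to periods, with Cauchy--Schwarz replacing the regression bound. Hence $\|\mathcal Py\|_2^2=\langle y,\mathcal P^2y\rangle=o(\|y\|_1)$ for bounded $y$ on periods with $\|y\|_1\to0$. This covers sets of periods. For a set $\cA$ of units, apply it to $y=\mathcal P\I_\cA$, which has $\|y\|_1\le C\pi(\cA)$. Then $\|y\|_2^2=\langle\I_\cA,\mathcal Py\rangle\le\pi(\cA)^{1/2}\|\mathcal Py\|_2=o(\pi(\cA))$.
\end{proof}

\section{Invertibility of the Information Matrix}

We first prove the classical infinitesimal form of the fundamental theorem of projective geometry.

\begin{lemma}\label{inf}
Let $r\ge3$, and let $a:\R^r\to\R^r$ be continuous and positively homogeneous of degree one. Suppose that $v'a$ is linear on $v^\perp$ for every $v$. Then there is a matrix $A$ such that $a(\lambda)-A\lambda\in\R\lambda$ for all $\lambda$.
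\end{lemma}

\begin{proof}
For $y\in\R^{r-1}$, define $X(y)$ by $a(y,1)-a_r(y,1)(y,1)=(X(y),0)$. The hypothesis implies that $b'X$ is affine on every affine hyperplane with normal $b$. This property is preserved by mollification, so first suppose that $X$ is smooth.

The second derivative of $X$ in any direction $e$ is then parallel to $e$. It is quadratic in $e$, so it equals $2(\gamma(y)'e)e$ for some vector $\gamma(y)$. That is, $\partial_k\partial_lX_m=\gamma_k\delta_{lm}+\gamma_l\delta_{km}$. For $k\ne l$, the symmetry of third derivatives gives $\partial_l\gamma_l=0$ and $2\partial_l\gamma_k=\partial_k\gamma_l$. Since $r-1\ge2$, $\gamma$ is constant, and $X(y)=a_0+A_0y+(\gamma'y)y$.

These fields form a finite-dimensional space, so the conclusion passes to continuous $X$. They are exactly the fields obtained from linear maps $a$, which proves the claim for $\lambda_r>0$. The hypothesis gives $a(\lambda)+a(-\lambda)\in\R\lambda$. Together with continuity, this covers the remaining $\lambda$.
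\end{proof}

To fix the rotation, we use a quadratic penalty as in Chen et al.\ (2021) and Wang (2022). Define the $r\times r$ matrix
\[
\Gamma x=N^{-1}\sum_i\{(I_r-u_iu_i')x_iu_i'+(u_i'x_i)I_r\}.
\]
The first term is traceless. The linear map
\begin{equation}\label{gauge}
A\mapsto E\big[|\lambda_1|(I_r-u_1u_1')Au_1u_1'\big]
\end{equation}
is positive definite on traceless matrices, because its quadratic form is $E[|\lambda_1|\,|(I_r-u_1u_1')Au_1|^2]$.

\begin{lemma}\label{korn}
W.p.a.1, $\|(H_w+\Gamma^*\Gamma)^{-1}\|_p\le C$ for $p=1,2,\infty$. In particular, for all $x$,
\begin{equation}\label{l1}
\|x\|_1\le\frac C{NM}\sum_{|z_{it}|\le1}|p_{it}'x_i+q_{it}'x_t|+C|\Gamma x| .
\end{equation}
\end{lemma}

\begin{proof}
By self-adjointness it suffices to treat $p=\infty$, and \eqref{l1} follows from the case $p=1$. Suppose, for a contradiction, that $\|x\|_\infty=1$ and $\|(H_w+\Gamma^*\Gamma)x\|_\infty\to0$. Pairing with $x$ gives $\langle x,H_wx\rangle\to0$ and $\Gamma x\to0$. Hence $\|H_wx\|_\infty\to0$. The unit part $x^U$ and the period part $x^P$ therefore satisfy, in the sup norm,
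\begin{equation}\label{fix}
x^U=-J^{-1}[wpq']x^P+o(1),\qquad x^P=J^{-1}Qx^P+o(1).
\end{equation}

\emph{Step 1: a continuous limit.} Apply Lemma \ref{two}(i) and (iii), and Lemma \ref{avg}(ii) for $J_t$. Along a subsequence, $x_t=b(g_t)+\beta(g_t)v_t+o(1)$ in $L^2(\pi)$, where $b(g)\perp g$ and $b,\beta$ are bounded and continuous off zero. The first equation in \eqref{fix} and Lemma \ref{avg}(i) then give $x_i=a(\lambda_i)+\alpha(\lambda_i)u_i+o(1)$ in $L^2(\pi)$, where $a(\lambda)\perp\lambda$ and $a,\alpha$ are continuous. The empirical law of the loadings converges weakly. With $u=\lambda/|\lambda|$, the limit of $\langle x,H_wx\rangle$ is therefore
\[
\iiint w(z)\{a(\lambda)'g+\lambda'b(g)+z(\alpha(\lambda)+\beta(g))\}^2dz\,\nu_u(dg)\frac{\rho(\lambda)}{|\lambda|}d\lambda=0 .
\]
The inner double integral is continuous in $\lambda$. So for every $\lambda$ with $\rho(\lambda)>0$ and $\nu_u$-almost every $g$,
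\begin{equation}\label{null}
a(\lambda)'g+\lambda'b(g)=0,\qquad\alpha(\lambda)+\beta(g)=0 .
\end{equation}

\emph{Step 2: the limit vanishes.} The support of $\nu_u$ spans $u^\perp$. Thus, on $\{\rho>0\}$, both $a(\lambda)/|\lambda|$ and $\alpha(\lambda)$ depend only on $u$. This set is open and meets every ray, so $a$ and $\alpha$ extend from it to continuous functions on $\R^r\setminus\{0\}$, homogeneous of degrees one and zero.

By Lemma \ref{avg}(iii) and continuity, for $\nu$-almost every $g$, \eqref{null} holds for all nonzero $\lambda\perp g$. The directions of these $g$ are dense. By continuity again, for every $v$ the function $v'a$ is linear on $v^\perp$ and $\alpha$ is constant there. Any two vectors lie in a common hyperplane, so $\alpha$ is constant. Lemma \ref{inf} gives $a(\lambda)=(I_r-uu')A\lambda$, and we may take $A$ traceless. Now $\Gamma x\to0$ and \eqref{gauge} force $\alpha=0$ and $A=0$. By \eqref{null}, $b$ and $\beta$ vanish $\nu$-almost everywhere. Hence $\|x\|_2\to0$.

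\emph{Step 3: the sup norm.} By Lemma \ref{two}(ii) and \eqref{fix}, $x^P=\cE x^P+o(1)$ uniformly, where $\cE=J^{-1}(Q-\bar Q)$. Since $\|\cE\|_\infty\le C$, we get $x^P=\cE^mx^P+o(1)$ for each fixed $m$. But $\|\cE^m\|_\infty\le C\sqrt n(Cn^{-\kappa/3})^m\to0$ when $m>2/\kappa$. So $x^P$, and then $x^U$, tend uniformly to zero. This contradicts $\|x\|_\infty=1$.
\end{proof}

\section{Proof of Theorem \ref{sign}}

We start with a qualitative statement. The comparison of increments in its proof is borrowed from conjoint measurement (Luce and Tukey, 1964). In this lemma, vectors are identified with their positive multiples.

\begin{lemma}\label{qual}
Let $U$ and $V$ be dense sequences in $\mathbb S$, $r\ge3$, such that any $r$ terms of $U$ are linearly independent. Suppose that vectors $u^n,v^n\in\R^r$ satisfy $(u'v)((u^n)'v^n)>0$ eventually, for each $u\in U$ and $v\in V$. Then for large $n$ there is a rotation after which $u^n=u$ for the first $r+1$ terms of $U$. After this rotation, $u^n\to u$ and $v^n\to v$ for all $u\in U$ and $v\in V$.
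\end{lemma}

\begin{proof}
\emph{Step 1: order is preserved.} Any $r+1$ terms of $U$ have a linear dependence that is unique up to scale and has no zero coefficient. The vectors of $V$ produce all sign patterns on these terms, except the sign pattern of the coefficients and its negative. Eventually the images admit all these patterns too. So every dependence among the images has the same signs as the original one, up to a common sign. In particular, the stated rotation exists.

Choose coordinates in which the first $r+1$ terms are $\pm e_1,\dots,\pm e_r,(1,\dots,1)$. Let $U_+$ be the part of $U$ in the open positive orthant. The image of each point of $U_+$ is eventually in that orthant. For $x,y\in U_+$, consider the dependence
\[
y_kx-x_ky-\sum_{l\ne k}(x_ly_k-x_ky_l)e_l=0 .
\]
It shows that the order of $x_l/x_k$ and $y_l/y_k$ is eventually preserved.

\emph{Step 2: increments are preserved.} For distinct $k,l,m$, put $s(x)=\log(x_k/x_l)$ and $t(x)=\log(x_l/x_m)$. Put $s^n(x)=s(x^n)$ and $t^n(x)=t(x^n)$. By Step 1, the orders of $s$, $t$ and $s+t$ are eventually preserved.

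Suppose that $s(x)-s(y)<t(\bar x)-t(\bar y)$. Choose $p\in U_+$ with $(s,t)(p)$ slightly above $(s(x),t(\bar y))$ in both coordinates, and $q\in U_+$ with $(s,t)(q)$ slightly below $(s(y),t(\bar x))$, so that $(s+t)(p)<(s+t)(q)$. Then eventually
\[
s^n(x)+t^n(\bar y)<(s^n+t^n)(p)<(s^n+t^n)(q)<s^n(y)+t^n(\bar x).
\]
Thus strict inequalities between an increment of $s$ and an increment of $t$ are eventually preserved, and the roles of $s$ and $t$ can be exchanged.

Suppose that two positive increments have ratio less than $m_1/m_2$. Divide them into $m_1$ and $m_2$ nearly equal parts and compare the parts. This shows that their images eventually have ratio less than $m_1/m_2$. The reverse inequality is treated in the same way, so the ratio of the images converges to the original ratio. Chaining over triples $k,l,m$ and using the fixed point $(1,\dots,1)$, we obtain $c_n>0$ such that
\[
x^n\propto\big((x_ke^{o(1)})^{c_n}\big)_{k\le r}\qquad\text{for every }x\in U_+ .
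\]

\emph{Step 3: $c_n\to1$.} Take $v=(v_1,\dots,v_{r-1},-1)\in V$ with all $v_k>0$. Its image eventually has the same form. The function $h_n(y)=(\sum_{k<r}v_k^ny_k^{c_n})^{1/c_n}$ is increasing and homogeneous of degree one on the positive orthant. Sign agreement on the dense set $U_+$ therefore gives $h_n(y)\to\sum_{k<r}v_ky_k$ for all positive $y$.

Evaluate $h_n$ at $(y_1,y_2)=(1,1),(2,1),(1,2),(2,2)$, with any other coordinates equal to one. The four values satisfy $a_{1n}^{c_n}+a_{2n}^{c_n}=a_{0n}^{c_n}+a_{3n}^{c_n}$. Their limits satisfy $0<a_0<a_1,a_2<a_3$ and $a_1+a_2=a_0+a_3$. An infinite limit point of $c_n$ is impossible because $a_3$ dominates. A limit point $c\in[0,\infty)\setminus\{1\}$ is impossible because $(a^c-1)/c$, read as $\log a$ for $c=0$, is strictly convex or strictly concave. Hence $x^n\to x$ on $U_+$.

\emph{Step 4: extension.} Suppose that $u^n\to u$ for all $u\in U$ in an open set $O$ that meets $v^\perp$. Any limit direction $\bar v$ of $v^n$ satisfies $(u'v)(u'\bar v)\ge0$ on $O$. It is therefore orthogonal to $O\cap v^\perp$, and so $\bar v=v$. Taking $O$ to be the positive orthant covers every $v$ with coordinates of both signs. These directions form an open set that meets every hyperplane. The same argument with $U$ and $V$ exchanged covers every $u$, and one more application covers every $v$.
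\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
We prove that, after a rotation,
\begin{equation}\label{ang}
B\angle(\tilde\lambda_i,\lambda_i)\to0\quad\text{and}\quad|f_t|\angle(\tilde f_t,f_t)\to0\quad\text{in }\pi\text{-measure}.
\end{equation}
This suffices because $\pi_t\ge c/T$ and $\nu(\{0\})=0$.

\emph{Step 1: rescaling.} Replace $(f_t,B)$ by $(f_t/\delta_n,B/\delta_n)$, where $\delta_n\to0$ slowly. The signs, $g_t$, $\nu_u$ and $\pi$ are unchanged. For each fixed $\delta$, Assumption \ref{a2}(ii) still holds. It also gives Assumption \ref{a2}(i) for $1\le k\le1/\delta$, with a constant free of $\delta$. By a diagonal argument, we can choose $\delta_n$ so that Assumptions \ref{a2} and \ref{a3} hold for the new design and the number of sign errors is still $o(NM)$. We work in the new design, where $\min_t|f_t|\to\infty$. It now suffices to bound the quantities in \eqref{ang} in $L^1(\pi)$, outside a set of measure $o(1)$.

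\emph{Step 2: small angles.} Draw an i.i.d.\ sequence of units uniformly, and an independent i.i.d.\ sequence of periods with probabilities proportional to $\pi_t$. The direction of each draw converges in law to a distribution with full support, which is absolutely continuous for units. By Skorokhod's representation, applied independently to each draw, we may assume almost sure convergence.

Since $\pi_t\le C/M$, a given pair of draws is a sign error with probability $o(1)$. Along a subsequence these probabilities are summable. By the Borel--Cantelli lemma, Lemma \ref{qual} then applies almost surely. Its rotation depends only on the first $r+1$ units drawn. Fix these by Fubini's theorem, and apply the conclusion to the next unit and the first period. This gives a rotation after which the angles tend to zero in $\pi$-measure.

\emph{Step 3: removing exceptional nodes.} We use a pruning argument of the kind in Alon and Kahale (1997). Call $(i,t)$ an \emph{edge} if $|z_{it}|\le1$, and fix a small $\theta>0$. Let $\cA_0$ consist of the nodes $j$ with angle above $\theta$ or with more than $\theta d_j$ sign errors. Then $\pi(\cA_0)\to0$.

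Enlarge this set by repeatedly adding a node $j$ that has more than $\theta d_j$ edges into the current set. Suppose that an addition brings the mass to at least $2\pi(\cA_0)$. The first such set $\cA$ has mass $o(1)$ and contains at least $\theta NM\pi(\cA)/2$ edges. But by Lemma \ref{two}(iv), it contains at most $CNM\langle\I_\cA,\mathcal P\I_\cA\rangle=o(NM\pi(\cA))$ edges. Hence the process ends at a set $\cA$ with $\pi(\cA)\to0$.

\emph{Step 4: fixing the rotation.} Rotate by $I_r+A$, with $A$ small and traceless. Rescale each vector outside $\cA$ by a positive number, so that it becomes $\lambda_i+a_i/B$ or $f_t+b_t$ with $a_i\perp\lambda_i$ and $b_t\perp f_t$. No sign changes.

The map $A\mapsto(NB)^{-1}\sum_{i\notin\cA}a_iu_i'$ has traceless values and is $O(\theta)$ at zero. Its derivative is within $O(\theta+|A|)+o(1)$ of \eqref{gauge}. By the contraction principle, it has a zero with $|A|=O(\theta)$. Use this $A$. Put $x_i=a_i$ and $x_t=b_t$ outside $\cA$, and $x=0$ on $\cA$. Then $\Gamma x=0$ and $|x_i|\le C\theta B$.

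\emph{Step 5: the $L^1$ bound.} Put $\Delta_{it}=p_{it}'x_i+q_{it}'x_t=g_t'x_i+\lambda_i'x_t$ and $s_{it}=\mathrm{sign}(z_{it})$. Consider an edge that avoids $\cA$ and is not a sign error. There $s_{it}(z_{it}+\Delta_{it}+x_i'x_t/B)>0$, so
\[
|\Delta_{it}|-s_{it}\Delta_{it}\le2+C\theta|x_t| .
\]
On every other edge, the left side is at most $C(|x_i|+|x_t|)$. A node $j\notin\cA$ has at most $2\theta d_j$ such edges, and at most $Cd_j$ edges in total.

Lemma \ref{avg}(i) and (ii), applied to the odd function $\mathrm{sign}(z)\I_{\{|z|\le1\}}$, show that the sum of $s_{it}g_t$ over the edges at $i$ is $o(d_i)$, and the sum of $s_{it}\lambda_i$ over the edges at $t$ is $o(d_t)$. Both bounds are uniform, so $\sum_{\rm edges}s_{it}\Delta_{it}=o(NM\|x\|_1)$. Summing over edges and applying \eqref{l1} gives $\|x\|_1\le C+C\theta\|x\|_1$, where $C$ does not depend on $\theta$. For small $\theta$ we obtain $\|x\|_1\le C$, as required.
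\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rank} and Corollary \ref{clt}}

Let $h^2(\zeta,z)=\sum_\pm(\sqrt{\Psi(\pm\zeta)}-\sqrt{\Psi(\pm z)})^2$. The next lemma combines the bracketing method of Wong and Shen (1995) with sign-pattern counting, which Srebro et al.\ (2005) used for low-rank matrices.

\begin{lemma}\label{cons}
For fixed $k$, w.p.a.1 every candidate with $k$ factors satisfies
\begin{equation}\label{hel}
\cL(\tilde\Lambda,\tilde F)-\cL(\Lambda,F)\ge\sum_{i,t}h^2(\tilde z_{it},z_{it})-Cn\log n .
\end{equation}
If $k=r$ and the left side is at most $n\log^3n$, then a rotation of the candidate has coordinates that tend to zero in $\pi$-measure.
\end{lemma}

\begin{proof}
Group the candidates by rounding every $\Psi(\tilde z_{it})$ down to a multiple of $n^{-4}$. The group is determined by the signs of at most $n^6$ quadratic polynomials in $kn$ variables. By Warren (1968), $m\ge l$ quadratics in $l$ variables have at most $(Cm/l)^l$ sign patterns. So there are at most $e^{Cn\log n}$ groups.

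Let $P_{it}(y)$ be the true probability of the outcome $y$, and let $\bar P_{it}(y)$ be the supremum of its probability over a group. For every member of that group,
\[
E\Big[\prod_{i,t}\big(\bar P_{it}/P_{it}\big)^{1/2}(y_{it})\Bigm|\Lambda\Big]\le\prod_{i,t}\big(1-\tfrac12h^2(\tilde z_{it},z_{it})+2n^{-2}\big)\le\exp\Big(1-\tfrac12\sum_{i,t}h^2(\tilde z_{it},z_{it})\Big).
\]
Markov's inequality and a union bound give \eqref{hel}.

For the second claim, note that $NM\ge n^{1+\kappa}/2$, so $\sum h^2=o(NM)$. For fixed $\delta$ and large $n$, at most $C\delta NM$ cells have $|z_{it}|\le\delta$. A sign error in any other cell contributes at least $c\delta^2$ to $\sum h^2$. Hence there are $o(NM)$ sign errors. By \eqref{ang}, after a rotation and outside a set of measure $o(1)$,
\[
\tilde\lambda_i=e^{\gamma_i}(\lambda_i+a_i/B),\qquad\tilde f_t=e^{\gamma_t}(f_t+b_t),\qquad a_i,b_t=o(1).
\]
Put $\gamma_j=0$ on the exceptional set. The bound on $\sum h^2$ also gives $\tilde z_{it}=z_{it}+o(1)$ on all but $o(NM)$ edges. Thus $e^{\gamma_i+\gamma_t}(z_{it}+o(1))=z_{it}+o(1)$ on all but $o(NM)$ edges. Discarding those with $|z_{it}|\le\delta$ and letting $\delta\to0$ slowly, we get $\gamma_i+\gamma_t=o(1)$ on all but $o(NM)$ edges.

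By a scalar rotation, arrange that $\sum_i\arctan\gamma_i=0$. Apply \eqref{l1} to $x_i=u_i\arctan\gamma_i$ and $x_t=v_t\arctan\gamma_t$. Here $\Gamma x=0$ and $p_{it}'x_i+q_{it}'x_t=z_{it}(\arctan\gamma_i+\arctan\gamma_t)$. Hence $\|x\|_1\to0$, and $\gamma\to0$ in measure.
\end{proof}

Write $\LL(x)=\cL/(NM)$ in the coordinates $x$, and take gradients in $L^2(\pi)$. From now on $w=K$. Put $x^\circ=-J^{-1}\nabla\LL(0)$, so that $x^\circ_j=D_j\cI_j^{-1}S_j$. Define
\[
\omega_{it}=(1+|z_{it}|)^3\sup_{|\zeta-z_{it}|\le(1+|z_{it}|)/2}\ \sum_{m=0}^3|\ell_{it}^{(m)}(\zeta)| .
\]
By \eqref{index}, when $\|x\|_\infty$ is below a small constant, $\ell_{it}(\tilde z_{it})$ and its first three derivatives in $x$ are bounded by $C\omega_{it}$.

If the outcome agrees with the sign of $z_{it}$, then $\omega_{it}\le Ce^{-c|z_{it}|}$. Otherwise $\omega_{it}\le C(1+|z_{it}|)^5$, and this case has probability at most $Ce^{-|z_{it}|}$. Hence, given $\Lambda$, $E\omega_{it}^m\le C_me^{-c|z_{it}|}$ for $m\ge1$. W.p.a.1 no cell with $|z_{it}|>10\log n$ disagrees. In applying Bernstein's inequalities, we may therefore truncate $\omega_{it}$ at $C\log^5n$, which changes each mean by $O(n^{-9})$.

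Let $X_{it}$ be a function of $y_{it}$ with $|X_{it}|\le C\omega_{it}$. The operator $[X]$ is unitarily equivalent to the symmetric matrix with blocks $X_{it}/\sqrt{d_id_t}$. The scalar and matrix Bernstein inequalities and \eqref{deg} thus give, w.p.a.1,
\begin{equation}\label{noise}
\|[\omega]\|_\infty+\|[\omega^2]\|_\infty\le C,\qquad\|[X-EX]\|_2\le n^{-\kappa/3},\qquad\|x^\circ\|_\infty\le C\eps .
\end{equation}

\begin{lemma}\label{loc}
There is a constant $\tau>0$ such that the following holds w.p.a.1. There is a point $x^*$ with $\nabla\LL(x^*)=0$ and $\|x^*-x^\circ\|_\infty\le C\eps^2$. Whenever $\|x\|_\infty\le2\tau$, the diagonal blocks of $\nabla^2\LL(x)$ are at least $cI_r$, and some $G$ satisfies
\begin{equation}\label{growth}
\LL(x)\ge\LL(x^*)+c\|x^G-x^*\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the Hessian.} We have $\nabla^2\LL(0)=\hat J+[X]$, where $X_{it}=\ddot\ell_{it}(z_{it})p_{it}q_{it}'+\dot\ell_{it}(z_{it})R_{it}$ and $\hat J$ is block diagonal. Its mean given $\Lambda$ is $H_K$, and $\|\hat J-J\|_\infty\le C\eps$ by Bernstein's inequality. Write
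\[
\mathcal H=\nabla^2\LL(0)+\Gamma^*\Gamma=(H_K+\Gamma^*\Gamma)(I+\cE).
\]
By Lemma \ref{korn} and \eqref{noise}, $\|\cE\|_\infty\le C$ and $\|\cE\|_2\le Cn^{-\kappa/3}$. As before, $\|\cE^m\|_\infty\to0$ for a fixed $m$, so the Neumann series gives $\|\mathcal H^{-1}\|_\infty\le C$. The same two results give $\mathcal H\ge cI$.

Near zero, the bound on third derivatives yields $\|\nabla^2\LL(x)-\nabla^2\LL(0)\|_\infty\le C\|x\|_\infty$. Put $\bar\LL(x)=\LL(x)+|\Gamma x|^2/2$. On a ball $\|x\|_\infty\le\tau_1$ of small constant radius, $\bar\LL$ is therefore strongly convex in $L^2(\pi)$, and the claim about diagonal blocks holds. On the same ball, $x\mapsto x-\mathcal H^{-1}\nabla\bar\LL(x)$ is $\frac12$-Lipschitz in the sup norm.

\emph{Step 2: the gradient at $x^\circ$.} Taylor's formula gives
\[
\nabla\bar\LL(x^\circ)=[X]x^\circ+\Gamma^*\Gamma x^\circ+O(\eps^2)
\]
uniformly over nodes. The matrix $\Gamma x^\circ$ is a sum of independent centered terms with total variance $O(1/(NM))$, so it is $O(\eps^2)$ w.p.a.1. Next,
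\[
([X]x^\circ)_i=-M^{-1}\sum_t\sum_{k\le N}d_t^{-1}X_{it}J_t^{-1}q_{kt}\dot\ell_{kt}(z_{kt}).
\]
The terms with $k=i$ contribute at most $CM^{-1}\sum_t\omega_{it}^2/d_t\le CB/N$. Given the outcomes of unit $i$, the other terms are independent and centered. Their total variance is at most $CM^{-2}\sum_t\omega_{it}^2/d_t\le CB/(NM)$, and after truncation each is at most $CB\log^{10}n/(NM)$. Since $(B/(NM))^{1/2}\le B/N+B/T$, Bernstein's inequality bounds their sum by $C\eps^2$, uniformly in $i$. For a period $t$, the same argument has own contribution $C/M$ and variance $C/(Md_t)$, with the same conclusion.

Hence $\|\nabla\bar\LL(x^\circ)\|_\infty\le C\eps^2$. The contraction principle gives a zero $x^*$ of $\nabla\bar\LL$ within $C\eps^2$ of $x^\circ$. It minimizes $\bar\LL$ on the ball.

\emph{Step 3: removing the penalty.} Let $\|x\|_\infty$ be small, and take $G=(1+\gamma)I_r+A/B$ with $A$ traceless. Then $x_i^G$ is affine in $(\gamma,A)$, and
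\[
x_i^G=x_i+\gamma u_i+(I_r-u_iu_i')A\lambda_i+O\big((|\gamma|+|A|)(\|x\|_\infty+1/B)\big).
\]
By \eqref{gauge}, the equation $\Gamma x^G=0$ has a solution with $|\gamma|+|A|\le C\|x\|_\infty$. For periods, $G'^{-1}=(1+\gamma)^{-1}I_r+O(|A|/B)$, $D_tf_t=v_t$ and $|D_t|\le C$ give $x_t^G=x_t+O(|\gamma|+|A|)$. Thus $\|x^G\|_\infty\le C\|x\|_\infty$.

Choose $\tau$ so small that both $x$ and $x^G$ lie in the ball of Step 1 whenever $\|x\|_\infty\le2\tau$. Then
\[
\LL(x)=\bar\LL(x^G)\ge\bar\LL(x^*)+c\|x^G-x^*\|_2^2 .
\]
Taking $x=x^*$ shows that $\Gamma x^*=0$. This gives $\nabla\LL(x^*)=0$ and \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be any candidate with $\LL(x)\le\LL(x^*)$. We show that it is a rotation of $x^*$, which proves both existence and uniqueness. Define
\[
\Delta(x)=\sum_j\pi_j\min\{|x_j-x_j^*|^2,\tau^2\},\qquad\delta=\inf_G\Delta(x^G).
\]
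Since $\LL(x^*)\le\LL(0)$, Lemma \ref{cons} gives $\delta\to0$.

Suppose that $\delta>0$, and rotate $x$ so that $\Delta(x)\le2\delta$. Let $\cA=\{j:|x_j-x_j^*|>\tau\}$. Let $\bar x$ equal $x^*$ on $\cA$ and $x$ elsewhere. Put $e_j=\min\{|x_j-x_j^*|/\tau,1\}$ and $Y=[\omega]e$. Then $\pi(\cA)\le\|e\|_2^2\le C\delta$. We claim that
\begin{equation}\label{surg}
\LL(x)-\LL(\bar x)\ge c\pi(\cA)-C\langle\I_\cA,Y\rangle .
\end{equation}

Losses are nonnegative, so the cells with both nodes in $\cA$ contribute at least $-C\langle\I_\cA,Y\rangle$. For a unit $i\in\cA$, define two functions of its coordinate $\zeta\in\R^r$. Let $\phi_i(\zeta)$ be $d_i^{-1}$ times its loss over the periods outside $\cA$, with their coordinates set to $x_t$. Let $\phi_i^*(\zeta)$ be $d_i^{-1}$ times its loss over all periods, with their coordinates set to $x_t^*$.

On the ball $|\zeta-x_i^*|\le\tau$, we have $|\phi_i-\phi_i^*|\le CY_i$, and $\phi_i^*$ is strongly convex with its minimum at the center. On the boundary of the ball, therefore,
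\[
\phi_i(\zeta)-\phi_i(x_i^*)\ge c-CY_i .
\]
The function $\phi_i$ is convex on all of $\R^r$. If the right side is nonnegative, the inequality thus extends to $\zeta=x_i$, however large $x_i$ is. Otherwise $Y_i$ exceeds a positive constant. Since $\phi_i(x_i)-\phi_i(x_i^*)\ge-\phi_i(x_i^*)\ge-C$, the inequality then holds at $x_i$ with a larger $C$. Periods in $\cA$ are treated in the same way. Summing with weights $\pi_j$ proves \eqref{surg}.

By \eqref{noise} and Lemma \ref{two}(iv),
\[
\langle\I_\cA,Y\rangle\le\|[\omega]\I_\cA\|_2\|e\|_2\le\big(C\|\mathcal P\I_\cA\|_2+n^{-\kappa/3}\pi(\cA)^{1/2}\big)\|e\|_2=o(\delta).
\]
Apply \eqref{growth} to $\bar x$ and add \eqref{surg}. Since $\LL(x)\le\LL(x^*)$, some $G$ satisfies $\pi(\cA)+\|\bar x^G-x^*\|_2^2=o(\delta)$. But $x^G=\bar x^G$ outside $\cA$. Hence $\delta\le\Delta(x^G)=o(\delta)$, a contradiction.

So $\delta=0$ for large $n$. Some rotation of $x$ then has sup norm at most $2\tau$, and \eqref{growth} shows that $x$ is a rotation of $x^*$.

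Let $(\hat\Lambda,\hat F)$ have coordinates $x^*$. The two uniform bounds follow from Lemma \ref{loc} and \eqref{noise}. Finally, $|\hat z_{it}-z_{it}|\le CB(|x_i^*|+|x_t^*|)$ and $E(|x_j^\circ|^2\mid\Lambda)\le C/d_j$. Also $\eps^4=o(B/N+B/T)$, and $|Z|^2\ge cNTB^2$ w.p.a.1 because $\nu(\{0\})=0$. These facts give the rate for $\hat Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clt}]
Given $\Lambda$, the vector $x_j^\circ$ is a sum of independent centered terms with covariance $(d_jJ_j)^{-1}$. Its Lyapunov ratio is $O(d_j^{-1/2})$. The sums $x_i^\circ$ and $x_t^\circ$ share only one cell. After standardization, they therefore converge jointly to independent standard normal vectors. By Theorem \ref{main}, \eqref{index} and \eqref{deg},
\[
d_j^{-1}D_j^{-1}\hat\cI_jD_j^{-1}=J_j+O_P(\eps).
\]
The two rate conditions give $\sqrt{d_i}\,\eps^2\to0$ and $\sqrt{d_t}\,\eps^2\to0$, respectively. This proves the chi-squared limits.

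When $|f_t|\ge cB$, both $|p_{it}|$ and $|q_{it}|$ are comparable to $1+|z_{it}|$. So $p_{it}'x_i^\circ+q_{it}'x_t^\circ$ has standard deviation comparable to $(1+|z_{it}|)(B/N+B/T)^{1/2}$. It differs from $\hat z_{it}-z_{it}$ by $O_P((1+|z_{it}|)\eps^2)$, which is negligible. The vectors $D_i^{-1}\hat f_t$ and $D_t^{-1}\hat\lambda_i$ equal $p_{it}$ and $q_{it}$ up to relative error $O_P(\eps)$. Hence the ratio of the estimated variance to the true one tends to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
For $k>r$, \eqref{hel} gives $\cL_k\ge\cL(\Lambda,F)-Cn\log n\ge\cL_r-Cn\log n$, so $k$ is not selected. If $k<r$ were selected, some candidate with $k$ factors would have loss at most $\cL(\Lambda,F)+n\log^3n$. Pad it with zero columns and apply Lemma \ref{cons}. All but $o(N)$ of the true loadings would then lie within $o(1)$ of a single hyperplane. This is impossible, since their empirical law converges to a law with a density. Integrated factors are covered by Section \ref{sE}.
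\end{proof}

\section{Random Factors and the Proof of Theorem \ref{int}}\label{sE}

Suppose that the factors are random and that, on some probability space, Assumption \ref{a2}(i) holds with tight constants, (ii) holds in probability, and (iii) holds almost surely. Every subsequence has a further subsequence on which (ii) holds almost surely. Restrict attention to events of probability at least $1-\delta$ on which the constants in (i) are bounded. The preceding results then apply conditionally on $F$, and dominated convergence makes them unconditional. This includes $O_P$ bounds, which are equivalent to convergence in probability after division by an arbitrary divergent sequence.

In the independent design, these conditions follow from Bernstein's inequality on a net of directions of polynomial size. The measure $\nu_u$ is Lebesgue measure on $u^\perp$, weighted by the density of $\xi_t$. We now verify the conditions under Assumption \ref{a4}, with $B=M=\sqrt T$. Step 2 follows the method of Bass and Khoshnevisan (1992).

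\emph{Step 1: densities.} Let $\mathcal F_s$ be generated by $f_0$ and $(\xi_t)_{t\le s}$. Up to an $\mathcal F_s$-measurable term, $f_{s+k}$ equals $\sum_{l<k}C_l\xi_{s+k-l}$, where $C_l=\sum_{m\le l}\Pi_m\to\Pi(1)$. The characteristic function of $\xi_t$ is bounded in modulus by $(1+|\theta|^2)^{-c}$. For $k$ above a constant, the conditional characteristic function of $f_{s+k}$ is thus bounded by $(1+c|\theta|^2)^{-ck}$.

By Fourier inversion, $u'f_{s+k}$ has a conditional density bounded by $Ck^{-1/2}$, with Lipschitz constant at most $C/k$, uniformly in $u$. Also $f_k$ has a density bounded by $Ck^{-r/2}$. Since $r\ge3$ and each $f_t\ne0$ almost surely, the Borel--Cantelli lemma gives $\inf_{t\ge1}|f_t|>0$.

\emph{Step 2: short and long intervals.} Put $A_I(u,m)=(|I|\sqrt T)^{-1}\sum_{t\le m}\I_{\{u'f_t\in I\}}$. Let $h=T^{-1/8}$ and $I^*=[-h\sqrt T,h\sqrt T]$. For $I\subset I^*$ with $|I|\ge c$, put $X_m=A_I(u,m)-A_{I^*}(u,m)$. Its increments are $O(T^{-1/2})$, and Step 1 gives
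\[
E\Big(\sum_{s<t\le T}|X_t-X_{t-1}|\Bigm|\mathcal F_s\Big)\le C,\qquad|E(X_T-X_s\mid\mathcal F_s)|\le Ch\log T .
\]
Expand the square and condition each cross term on its earlier time. This gives $E((X_T-X_s)^2\mid\mathcal F_s)\le\gamma^2$, where $\gamma^2=Ch\log T$.

Apply Chebyshev's inequality at time $s$ and at the first later time when $|X_t-X_s|>4\gamma$. It follows that such a time exists with conditional probability at most $1/3$. The increments are at most $\gamma$, so iteration gives $P(\max_m|X_m|>5k\gamma)\le3^{-k}$.

Take a union bound over grids of mesh $T^{-2}$ for $u$ and for the endpoints of $I$. Other directions and intervals are handled by slightly enlarging and shrinking $I$, since $\max_{t\le T}|f_t|=O_P(\sqrt T)$. We conclude that $\max_m|X_m|\to_P0$, uniformly in $u$ and in these intervals.

\emph{Step 3: the Brownian limit.} Partial sums of centered i.i.d.\ vectors with eight moments can be coupled with a Brownian motion within $o(T^{1/8})$ almost surely (Einmahl, 1989). Combine this with the Beveridge--Nelson decomposition and rescale. For each $T$ we can then construct the factors together with one process $W$, so that $\sup_{s\le1}|f_{\lceil sT\rceil}/\sqrt T-W(s)|=o_P(h)$.

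The occupation density of $u'W$ at level $a$ up to time $s$ has a version that is jointly continuous in $(u,a,s)$ (Bass, 1984). The occupation formula gives $A_{I^*}(u,[sT])\to_PL_u(s)$ uniformly in $u$ and $s$. By Step 2, the same holds for $A_I$. Approximating $\varphi(W(s))$ by step functions yields Assumption \ref{a2}(ii), with the weakly continuous family
\[
\nu_u(\varphi)=\int_0^1\varphi(W(s))\,dL_u(s).
\]
The counting bound in Assumption \ref{a2}(i) follows from Step 2 when $k\le h\sqrt T$. For larger $k$, it follows from the coupling and the boundedness of the occupation density.

\emph{Step 4: nondegeneracy.} The process $W$ never returns to zero and $L_u$ is continuous, so $\nu_u(\{0\})=0$ for all $u$. Averaging the occupation formula over $u$ shows that $\nu$ is a multiple of $\int_0^1|W(s)|^{-1}\delta_{W(s)}ds$. By Blumenthal's zero-one law, $W$ immediately enters every cone in a countable base. So $\nu$ charges every open cone.

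Fix unit vectors $e\perp u$. The variable $\int_0^1|e'W|\,dL_u$ has positive mean and is continuous in $(u,e)$. Hence, for some neighborhood of $(u,e)$, it is positive throughout that neighborhood with positive probability. By scaling, this probability does not change when $[0,1]$ is replaced by $[0,s]$. Letting $s\downarrow0$ and applying Blumenthal's law shows that it equals one. Finitely many such neighborhoods cover all pairs $(u,e)$. Almost surely, therefore, the support of $\nu_u$ spans $u^\perp$ for every $u$.

\emph{Step 5: the limit laws.} Assumption \ref{a3} holds with a smaller $\kappa$, and $|f_{[sT]}|/\sqrt T\to_P|W(s)|>0$. Since $K$ is even, Lemma \ref{avg} gives $J_i\to_P\Omega_i$ and $J_t\to_P\Omega(v)$. Parts (i) and (ii) now follow from the conditional central limit theorem in the proof of Corollary \ref{clt}.\qed

\section{Proof of Theorem \ref{low}}

We use two elementary bounds. First, $h^2(\zeta,z)\le(\zeta-z)^2\sup K$, where the supremum is taken between $z$ and $\zeta$. Second, $Ee^{-c|\lambda_1'f|}\le C/|f|$ for fixed $f$, and likewise with $\xi_1$ in place of $\lambda_1$.

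(i) Units and periods play symmetric roles, so assume that $T\le N$. Put $\eta=c_0\min\{1,(B/T)^{1/2}\}$, with $c_0$ small. Let $\tilde\lambda_i$ be the least squares coefficient of row $i$ of $\tilde Z$ on $F$. W.p.a.1,
\[
|\tilde Z-Z|^2\ge cTB^2\sum_i|\tilde\lambda_i-\lambda_i|^2 .
\]
Compare the joint laws of the outcomes and $F$, given $\lambda_i=\lambda$ and given $\lambda_i=(1+\eta)\lambda$. Their squared Hellinger distance is at most $C\eta^2T/B$, so their total variation distance is at most $1/2$. The two probabilities of an error of at least $\eta|\lambda|/2$ therefore sum to at least $1/2$.

Integrate this against $\min\{\rho(\lambda),(1+\eta)^r\rho((1+\eta)\lambda)\}$, which has mass at least $1/2$. We get $P(|\tilde\lambda_i-\lambda_i|\ge c\eta)\ge1/8$. With probability at least $1/16$, at least $N/16$ units thus have such an error. Since $|Z|^2\le CNTB^2$, the claim follows.

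(ii) Write $z_{it}=B|\lambda_i||\xi_t|\sin(\theta_i-\phi_t)$, where $\theta_i$ and $\phi_t+\pi/2$ are the polar angles of $\lambda_i$ and $\xi_t$. Let $\psi(\theta)=\theta+\frac18\sin4\theta$. Replace $\theta_i$ and $\phi_t$ by their images under $\psi$, and multiply the corresponding lengths by $\dot\psi(\theta_i)^{-1/2}$ and $\dot\psi(\phi_t)^{-1/2}$. These maps are homogeneous diffeomorphisms of $\R^2\setminus\{0\}$, so the new densities are admissible. The new index is $z^\psi_{it}=z_{it}\,m(\theta_i,\phi_t)$, where
\[
m(\theta,\phi)=\frac{\sin(\psi(\theta)-\psi(\phi))}{(\dot\psi(\theta)\dot\psi(\phi))^{1/2}\sin(\theta-\phi)} .
\]
This function extends to a smooth, positive, symmetric function that is $\pi$-periodic in each argument and equals one on the diagonal. Its gradient therefore vanishes on the diagonal, and $|m-1|\le C\sin^2(\theta-\phi)$. Hence $|z^\psi_{it}-z_{it}|\le C|z_{it}|^3/B^2$, and
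\[
E\sum_{i,t}h^2(z^\psi_{it},z_{it})\le CB^{-4}\sum_{i,t}Ee^{-c|z_{it}|}\le CNT/B^5\to0 .
\]
The two panels can thus be coupled to be identical w.p.a.1. But $m(0,\pi/2)=2/3$, so the law of large numbers gives $|Z^\psi-Z|^2\ge cNTB^2$ w.p.a.1. No estimator can be consistent for both matrices.

(iii) Given the other factors, $f_t\sim\mathbf N(\mu,I_r/2)$ with $\mu=(f_{t-1}+f_{t+1})/2$. With probability at least $1/2$, $|\mu|\ge c\sqrt T$. Put $\eta=c_0\min\{1,T^{3/4}N^{-1/2}\}$. For $|f-\mu|\le1$, moving $f_t$ from $f$ to $f+\eta\mu/|\mu|$ changes $z_{it}$ by at most $C\eta(1+|z_{it}|)/\sqrt T$. The squared Hellinger distance between the two joint laws of the outcomes and $\Lambda$ is therefore at most $C\eta^2NT^{-3/2}\le Cc_0^2$. The conditional density of $f_t$ is bounded below at both points. Integrating the two-point bound over $|f-\mu|\le1$, as in (i), completes the proof.\qed

\section*{References}
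{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Alon, N. and N. Kahale (1997). A spectral technique for coloring random 3-colorable graphs. \emph{SIAM J. Comput.} 26.

Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71.

Bai, J. (2004). Estimating cross-section common stochastic trends in nonstationary panel data. \emph{J. Econometrics} 122.

Bass, R. F. (1984). Joint continuity and representations of additive functionals of $d$-dimensional Brownian motion. \emph{Stochastic Process. Appl.} 17.

Bass, R. F. and D. Khoshnevisan (1992). Local times on curves and uniform invariance principles. \emph{Probab. Theory Related Fields} 92.

Cai, T. T. and W.-X. Zhou (2013). A max-norm constrained minimization approach to 1-bit matrix completion. \emph{J. Mach. Learn. Res.} 14.

Chardon, H., M. Lerasle and J. Mourtada (2024). Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.

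Chen, M., I. Fern\'andez-Val and M. Weidner (2021). Nonlinear factor models for network and panel data. \emph{J. Econometrics} 220.

Davenport, M. A., Y. Plan, E. van den Berg and M. Wootters (2014). 1-bit matrix completion. \emph{Inf. Inference} 3.

Einmahl, U. (1989). Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. \emph{J. Multivariate Anal.} 28.

Gao, J., F. Liu, B. Peng and Y. Yan (2023). Binary response models for heterogeneous panel data with interactive fixed effects. \emph{J. Econometrics} 235.

Goaoc, X., A. Hubard, R. de Joannis de Verclos, J.-S. Sereni and J. Volec (2018). Limits of order types. arXiv:1811.02236.

Goaoc, X. and A. Padrol (2025). An asymptotic rigidity property from the realizability of chirotope extensions. arXiv:2505.14189.

Huang, C. and Y. Gu (2026). From good starts to optimal inference: generalized latent factor models with missingness and implicit regularization. arXiv:2609.11740.

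Kong, X., B. Wu and W. Ye (2025). High-dimensional binary variates: maximum likelihood estimation with nonstationary covariates and factors. arXiv:2505.22417.

Kuchelmeister, F. and S. van de Geer (2023). Finite sample rates for logistic regression with small noise or few samples. arXiv:2305.15991.

Luce, R. D. and J. W. Tukey (1964). Simultaneous conjoint measurement: a new type of fundamental measurement. \emph{J. Math. Psych.} 1.

Park, J. Y. and P. C. B. Phillips (2000). Nonstationary binary choice. \emph{Econometrica} 68.

Srebro, N., N. Alon and T. Jaakkola (2005). Generalization error bounds for collaborative prediction with low-rank matrices. \emph{Adv. Neural Inf. Process. Syst.} 17.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.

Wang, F. (2022). Maximum likelihood estimation and inference for high dimensional generalized factor models with application to factor-augmented regressions. \emph{J. Econometrics} 229.

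Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133.

Wong, W. H. and X. Shen (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23.
}
\end{document}
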